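\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bS}{{\bf S}}
\newcommand{\dM}{{\partial M}}
\newcommand{\intM}{\mathring{M}}
\newcommand{\expdM}{\exp_{\dM}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The exponential map at a cusp via Sturm comparison]{The exponential map at a cusp\\ via Sturm comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53B21, 34C10}

\begin{abstract}
Grandjean and Grieser showed that the geodesics issuing from a cuspidal singularity of a surface define a surjective exponential map. They also found a sharp bound on the second derivative of a function on the link under which this map is a homeomorphism. We give short proofs of their five main theorems. Surjectivity comes from shortest curves, injectivity from a Sturm comparison of two geodesics, and sharpness from the second variation of length. No linearization theorem is needed. As a result the homeomorphism theorem holds without their non-resonance assumption, as they expected, and without their Morse assumption.
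\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geodesics leaving a point of a Riemannian manifold foliate a punctured neighborhood of that point. Melrose and Wunsch \cite{MW} proved the same for a conical singularity. Grandjean and Grieser \cite{GG} discovered that at a cusp this may or may not be true, depending on a function defined on the link. Their proof follows the unstable manifolds of a rescaled geodesic flow all the way around the link and studies how they join. In this paper we show that it is enough to compare two geodesics at a time.

We work in the setting of \cite{GG}. Let $k\geq2$ be an integer. A {\em cuspidal manifold of order $k$} is a smooth manifold $M$ with compact boundary, together with a symmetric two-tensor $\bg$ that is Riemannian on the interior $\intM$ and near $\dM$ has the form
\begin{equation}\label{eq:cusp}
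 \bg=\left(1-k(k-1)r^{2k-2}S+O(r^{2k-1})\right)dr^2+r^{2k}h .
\end{equation}
In this formula $r$ is a boundary defining function, $S\in C^\infty(\dM)$, the error term is $r^{2k-1}$ times a smooth function, and $h$ is a smooth symmetric two-tensor inducing a Riemannian metric $h_0$ on $\dM$. Conditions such as $r<r_0$ or $r\to0$ always refer to a collar of $\dM$.

Geodesics lie in $\intM$ and are parametrized by arc length $\tau$. We write $\calG$ for the set of maximal geodesics $\gamma:(0,T_+)\to\intM$ with $r(\gamma(\tau))\to0$ as $\tau\to0$. If $\gamma(\tau)\to p\in\dM$ we say that $\gamma$ {\em starts at} $p$. The following five theorems contain Theorems 1.1--1.5 of \cite{GG}, with the same numbering. The first one locates the starting points.

\begin{theorem}\label{thm:start}
Let $(M,\bg)$ be a cuspidal manifold for which $S$ is constant or has isolated critical points. There are $r_0,\tau_0>0$ such that every maximal geodesic $\gamma:(T_-,T_+)\to\intM$ with an initial part in $\{r<r_0\}$ has these properties:
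\begin{enumerate}
\item[(a)] $T_->-\infty$, and $\gamma(\tau)$ converges as $\tau\to T_-$;
\item[(b)] the limit is a point of $\dM$ at which $dS=0$;
\item[(c)] $T_+-T_-\geq\tau_0$.
\end{enumerate}
Conversely, some geodesic starts at every critical point of $S$.
\end{theorem}

For constant $S$ a cusp behaves like a cone.

\begin{theorem}\label{thm:const}
Let $(M,\bg)$ be a cuspidal manifold with constant $S$. Then exactly one $\gamma_p\in\calG$ starts at each $p\in\dM$. For small $\tau_0$ the map $(p,\tau)\mapsto\gamma_p(\tau)$ is a diffeomorphism from $\dM\times[0,\tau_0)$ onto a neighborhood of $\dM$.
\end{theorem}

Let $D:M\to[0,\infty]$ be the $\bg$-distance from $\dM$, and put $U=\{D<\tau_0\}$. Suppose now that $M$ is a surface with connected boundary, and let $\vp$ be arc length on $(\dM,h_0)$. A bijection $\bS^1\to\calG$, $q\mapsto\gamma_q$, is {\em order preserving} if, for any distinct $a,b,c\in\bS^1$, the geodesics $\gamma_a,\gamma_b,\gamma_c$ first cross the circle $\{r=\rho\}$ at distinct points in the cyclic order of $a,b,c$, for all sufficiently small $\rho$. Such a bijection defines the {\em exponential map}
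\begin{equation}\label{eq:exp}
 \expdM:\bS^1\times(0,\tau_0)\to U\setminus\dM,\qquad(q,\tau)\mapsto\gamma_q(\tau).
\end{equation}
Two choices differ by a bijection of $\bS^1$ that preserves cyclic order, hence by a homeomorphism. So the statements below do not depend on the choice.

\begin{theorem}\label{thm:surj}
Let $(M,\bg)$ be a cuspidal surface with connected boundary, and let $S$ be a Morse function. Then an order preserving bijection $\bS^1\to\calG$ exists, and \eqref{eq:exp} is defined and surjective for all small $\tau_0$.

In the coordinates of Section \ref{sec:metric}, the elements of $\calG$ begin as graphs $\vp=\vp(r)$, along which $\tau=r+O(r^{2k-1})$. They behave as follows as $r\to0$.
\begin{enumerate}
\item[(a)] Exactly one starts at each local minimum of $S$. Along it $\vp$ and $\tau$ are smooth functions of $r\geq0$.
\item[(b)] Those starting at a local maximum $p$ form a family $\vp_K$, $K\in\R$, with
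$$\vp_K-\vp_0=(K+o(1))\,r^\lambda,$$
where $\lambda$ is the positive root of $\lambda^2+(2k-1)\lambda+\frac12k(k-1)S_{\vp\vp}(p)=0$. Along each of them $\vp$ and $\tau$ have complete asymptotic expansions in the functions $r^{i+j\lambda}(\log r)^l$, $i,j,l\in\N_0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) spell out the assertion on asymptotics in \cite[Theorem 1.3]{GG}. The central result concerns injectivity and involves the number
$$a_k=\frac{(2k-1)^2}{2k(k-1)}.$$

\begin{theorem}\label{thm:homeo}
Let $(M,\bg)$ be a cuspidal surface of order $k$ with connected boundary, and suppose that $S_{\vp\vp}<a_k$ everywhere. Then an order preserving bijection $\bS^1\to\calG$ exists, and \eqref{eq:exp} is a homeomorphism for all small $\tau_0$.
\end{theorem}

In \cite{GG} it is also assumed that $S$ is a Morse function and that $S_{\vp\vp}\neq2$ at its local minima. The authors expected the second assumption to be unnecessary. The last theorem shows that $a_k$ cannot be increased. Our proof of it works in every dimension.

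\begin{theorem}\label{thm:noninj}
Let $(M,\bg)$ be a cuspidal manifold of order $k$. Let $p$ be a critical point of $S$ at which the Hessian of $S$ has an eigenvalue greater than $a_k$, relative to $h_0$. Then there is $\gamma\in\calG$ starting at $p$ such that, for every small $\tau>0$, another element of $\calG$ reaches $\gamma(\tau)$ in time less than $\tau$.

In particular, if in Theorem \ref{thm:surj} we have $S_{\vp\vp}>a_k$ at a local minimum, then there is no $\tau_0>0$ for which \eqref{eq:exp} is injective.
\end{theorem}

\subsection*{Main ideas, outline of the proofs}
Throughout the paper we put
$$n=2k-1,\qquad W=\tfrac12k(k-1)S,$$
so that $S_{\vp\vp}<a_k$ means $W_{\vp\vp}<n^2/4$. Take $t=\log r$ as the parameter along a geodesic in $\calG$. On a surface we then find that $\dot\vp=d\vp/dt$ is uniformly bounded and that
$$\ddot\vp+n\dot\vp+W_\vp(\vp)=O(r).$$
The left side is the damped oscillator found in \cite{GG}, and $n^2/4$ is the threshold of critical damping.

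The difference of two solutions satisfies a linear equation. If $W_{\vp\vp}<n^2/4$, Sturm comparison shows that a nontrivial difference which vanishes once must grow exponentially as $t\to-\infty$. This contradicts the bound on $\dot\vp$, so two geodesics never meet near $\dM$. Shortest curves provide a geodesic through every point, and uniqueness together with compactness gives continuity. This is the whole proof of Theorem \ref{thm:homeo}. If instead $W_{\vp\vp}(p)>n^2/4$, then the second variation of length along a geodesic from $p$ takes negative values. The shortest curve to one of its points is therefore a different geodesic, which gives Theorem \ref{thm:noninj}.

These arguments replace the following parts of \cite{GG}: the classification of resonances, the linearization theorems of Samovol and Hartman, the barrier construction for the boundary flow, the gluing of unstable manifolds, and the theory of normal hyperbolicity. (The gluing yields an auxiliary $C^1$ regularity statement in \cite{GG}, which we neither need nor reprove.) The only invariant manifold result we use is the textbook unstable manifold theorem at a single point, and Theorems \ref{thm:const} and \ref{thm:homeo} do not depend on it.

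\subsection*{Structure of the paper}
Section \ref{sec:metric} puts the metric in diagonal form and treats shortest curves. Section \ref{sec:ode} derives the velocity bound and the damped equation, and proves Theorem \ref{thm:const}. Theorems \ref{thm:start} and \ref{thm:surj} are proved in Section \ref{sec:local}, and Theorems \ref{thm:homeo} and \ref{thm:noninj} in Section \ref{sec:inj}. A reader interested only in Theorem \ref{thm:homeo} needs Lemmas \ref{lem:short}, \ref{lem:bound}, \ref{lem:ode} and \ref{lem:sturm}.

\subsection*{Further related work}
Besides the scaling and the damped equation, we take from \cite{GG} the energy argument of Lemma \ref{lem:limit} and the local use of unstable manifolds. That shortest curves should give surjectivity is suggested, without proof, in the introduction of \cite{GG}. Convexity of the radial variable and estimates for the angular momentum, as in Lemma \ref{lem:bound}, are used by Grieser and Lye \cite{GL1,GL2} to study geodesics winding around a cusp or a thin neck. Theorems \ref{thm:homeo} and \ref{thm:noninj} have analogues for the periodically forced pendulum. Levi \cite{Le} and Qian, Shen and Zhang \cite{QSZ} showed that its attractor is a circle when the friction is strong enough, and Martins \cite{Ma} showed that their bound is optimal. The rescaling in the proof of Theorem \ref{thm:const} is the device by which Robbin \cite{Ro} proves smooth dependence for ordinary differential equations.

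\section{Cuspidal metrics and shortest curves}\label{sec:metric}

Write $Y=\dM$. Its components can be treated separately, so we assume that $Y$ is connected. Near $Y$ the tensor $h$ is positive definite on $\ker dr$. Hence there is a unique vector field $Z$ with $dr(Z)=1$ that is $h$-orthogonal to $\ker dr$, and $Z$ is smooth up to the boundary. Its flow identifies a collar of $Y$ with $[0,r_0]\times Y$, and there \eqref{eq:cusp} becomes
\begin{equation}\label{eq:diag}
 \bg=A\,dr^2+r^{2k}h_r,\qquad A=1-2r^{2k-2}V(r,y),\qquad V(0,y)=W(y).
\end{equation}
Here $V$ is smooth and $h_r$ is a smooth family of Riemannian metrics on $Y$. We write $|\cdot|_r$ for the norm of $h_r$, while $|\cdot|$ and $\nabla$ refer to $h_0$. On a surface we write $\vp$ for $y$.

We take $r_0$ so small that $\frac14\leq A\leq4$, and will decrease it finitely many times. We always assume $0<\tau_0\leq r_0/2$. On the collar we have $r/2\leq D\leq2r$, and a curve of length less than $\tau_0$ issuing from $Y$ stays in $\{r<r_0\}$. Thus $U=\{D<\tau_0\}$ is an open neighborhood of $Y$ inside the collar. Clearly $D(\gamma(\tau))\leq\tau$ for all $\gamma\in\calG$.

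\begin{lemma}\label{lem:short}
For every $x\in U\setminus Y$ there is $\gamma\in\calG$ with $\gamma(D(x))=x$.
\end{lemma}

\begin{proof}
The set $\{0<r\leq\eps\}$ has diameter $O(\eps)$. So the metric completion of $(0,r_0]\times Y$ is a compact length space with one additional point $o$, and $x$ has distance $D(x)$ from $o$. In a compact length space any two points are joined by a shortest path \cite[Section 2.5]{BBI}. A shortest path from $o$ to $x$ does not return to $o$, and it is too short to reach $r=r_0$. After its initial point it is therefore a geodesic in $\intM$.
\end{proof}

\section{The rescaled geodesic equation}\label{sec:ode}

In this section we identify $\calG$ with the set of solutions of a damped equation on a half-line. A prime denotes $d/d\tau$ and a dot denotes $d/dt=r\,d/dr$. We put $t_0=\log r_0$. Constants $C$ depend neither on the geodesic nor on later decreases of $r_0$.

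\begin{lemma}\label{lem:bound}
There is $C_0$ such that the following holds for all small $r_0$. Let $\gamma:(T_-,T_+)\to\intM$ be a maximal geodesic with an initial part in $\{r<r_0\}$. Then $T_-$ is finite, and from that time on $r$ increases from $0$ to $r_0$, with $\frac1{16}\leq r'\leq2$. On this part $\gamma$ is a graph $(e^t,y(t))$, $t\leq t_0$, and
\begin{equation}\label{eq:bound}
 |\dot y|\leq C_0 .
\end{equation}
If $S$ is constant then $|\dot y|\leq C_0r$.
\end{lemma}

\begin{proof}
We use only the unit speed condition $Ar'^2+r^{2k}|y'|_r^2=1$, which gives $|r'|\leq2$, and the radial geodesic equation
\begin{equation}\label{eq:radial}
 (Ar')'=\tfrac12A_rr'^2+kr^{2k-1}|y'|_r^2+\tfrac12r^{2k}(\partial_rh_r)(y',y').
\end{equation}
In the collar the function $P=rAr'$ satisfies $|P|\leq2r$ and, for small $r_0$,
$$P'=Ar'^2+kr^{2k}|y'|_r^2+O(r)\geq\tfrac12 .$$
Hence $T_-$ is finite, say $T_-=0$. By maximality $\gamma$ leaves every compact subset of $\intM$ as $\tau\to0$, so $r\to0$ and $P\to0$. As long as $\gamma$ stays in the collar we get $P\geq\tau/2\geq r/4$, and so $r'\geq\frac1{16}$. Thus $\gamma$ rises to $r=r_0$, and $r/2\leq\tau\leq16r$ on the way.

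Now consider the angular momentum $\ell=r^{2k}|y'|_r$. We have $\ell^2=r^{2k}(1-Ar'^2)$, so $\ell\to0$ as $\tau\to0$. Using $(Ar'^2)'=2r'(Ar')'-A'r'^2$ and \eqref{eq:radial} we find
$$(\ell^2)'=r^{2k}r'^2\,d_yA(y')-r^{4k}r'\,(\partial_rh_r)(y',y').$$
By \eqref{eq:diag}, $|d_yA|\leq Cr^{\nu-1}$, where $\nu=n$ in general and $\nu=n+1$ if $S$ is constant. Therefore $(\ell^2)'\leq C\tau^{\nu-1}\ell+C\ell^2$. Integrating, we see that $m=\sup_{(0,\tau]}\ell$ satisfies
$$m^2\leq C\tau^\nu m+C\tau m^2 .$$
For small $r_0$ we have $C\tau\leq\frac12$, and then $\ell\leq2C\tau^\nu$. Both bounds follow, since $|\dot y|_r=r^{-n}\ell/r'$.
\end{proof}

In particular every $\gamma\in\calG$ exists on $(0,\tau_0)$, and $r$ is strictly increasing there.

\begin{lemma}\label{lem:ode}
There is a smooth map $F$ on $[0,r_0]\times TY$, with $F(r,y,v)\in T_yY$, such that a graph $(e^t,y(t))$ is a reparametrized geodesic if and only if
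\begin{equation}\label{eq:ode}
 \nabla_t\dot y+n\dot y+\nabla W(y)=rF(r,y,\dot y),\qquad r=e^t .
\end{equation}
\end{lemma}

\begin{proof}
Along a graph the element of length is
\begin{equation}\label{eq:length}
 d\tau=r\sqrt{A+r^{2k-2}|\dot y|_r^2}\;dt=dr+e^{nt}L(r,y,\dot y)\,dt,
\end{equation}
where
$$L(r,y,v)=\frac{|v|_r^2-2V}{1+\sqrt{A+r^{2k-2}|v|_r^2}},\qquad L(0,y,v)=\tfrac12|v|^2-W(y).$$
Geodesics are the critical curves of length, and the term $dr$ does not affect variations. So in local coordinates their equation is $\frac d{dt}L_v+nL_v=L_y$. The function $L$ is smooth up to $r=0$, and $L_{vv}$ is positive definite (for $r>0$ use \eqref{eq:length}). Hence this equation gives $\ddot y$ as a smooth function of $(r,y,\dot y)$. At $r=0$ it reads $\nabla_t\dot y+n\dot y+\nabla W=0$, and Taylor's formula in $r$ gives \eqref{eq:ode}.
\end{proof}

By these two lemmas, {\em the elements of $\calG$ correspond to the solutions of \eqref{eq:ode} on $(-\infty,t_0]$}. Every solution defined near $t=-\infty$ extends to this interval and satisfies \eqref{eq:bound}.

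\begin{lemma}\label{lem:limit}
Along every $\gamma\in\calG$ we have $\dot y\to0$ and $\nabla W(y)\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
The energy $E=\frac12|\dot y|^2+W(y)$ is bounded, and $\dot E=-n|\dot y|^2+O(e^t)$. So $|\dot y|^2$ is integrable. By \eqref{eq:bound}, \eqref{eq:ode} and the derivative of \eqref{eq:ode}, both $\nabla_t\dot y$ and $\nabla_t^2\dot y$ are bounded. If a function has a finite limit at $-\infty$ and a bounded second derivative, then its first derivative tends to $0$. Applied to $\int_t^{t_0}|\dot y|^2$ this gives $\dot y\to0$. Applied to the components of $\dot y$ in a parallel frame it then gives $\nabla_t\dot y\to0$. Now \eqref{eq:ode} shows that $\nabla W(y)\to0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:const}}
By Lemma \ref{lem:bound}, $u=dy/dr$ satisfies $|u|\leq C_0$ along every $\gamma\in\calG$. Let $p$ range over a compact subset of a chart of $Y$, with Christoffel symbols $\Gamma$. Since $\nabla W=0$, equation \eqref{eq:ode} becomes
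$$\frac d{dr}(r^{2k}u)=r^{2k-1}G(r,y,u),\qquad G=F(r,y,ru)-r\,\Gamma_y(u,u).$$
Extend $F$ smoothly to negative $r$. We integrate from $0$ and put $\omega(s)=u(\rho s)$. The geodesics starting at $p$, restricted to $0<r\leq\rho$, then correspond to the fixed points of
$$(\Psi_{\rho,p}\,\omega)(s)=\int_0^1\sigma^{2k-1}\,G\Big(\rho\sigma s,\ p+\rho\int_0^{\sigma s}\omega,\ \omega(\sigma s)\Big)\,d\sigma$$
in the Banach space of bounded continuous maps $\omega:(0,1]\to\R^{\dim Y}$.

Fix a closed ball in this space whose interior contains all $\omega$ allowed by $|u|\leq C_0$ and all the constants $F(0,p,0)$. For $\omega$ in this ball and $|\rho|$ small, $\Psi$ is smooth in $(\rho,p,\omega)$. Since $G(0,y,u)=F(0,y,0)$ does not depend on $u$, we have $\Psi_{\rho,p}\,\omega=F(0,p,0)+O(\rho)$ and $\partial_\omega\Psi=O(\rho)$. So for small $|\rho|$ the map $\Psi_{\rho,p}$ is a contraction of the ball. Its unique fixed point $\omega_{\rho,p}$ is smooth in $(\rho,p)$ by the implicit function theorem.

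Hence exactly one geodesic $y=y_p(r)$ starts at $p$, and $y_p(r)=p+r\int_0^1\omega_{r,p}$ is smooth in $(p,r)$ up to $r=0$. By \eqref{eq:length} so is its arc length $\tau(p,r)=r+O(r^n)$. The maps $(p,r)\mapsto(y_p(r),r)$ and $(p,r)\mapsto(p,\tau(p,r))$ fix the compact set $Y\times\{0\}$ pointwise and have invertible differentials there. They are therefore diffeomorphisms between neighborhoods of this set. The map in the theorem is the first composed with the inverse of the second. \qed

\section{Local behavior near the critical points of $S$}\label{sec:local}

We use the unstable manifold theorem in the following form, see \cite[Section 9.2]{Te}.

\begin{theorem}\label{thm:unstable}
Let a smooth vector field on an open subset of a Euclidean space vanish at $0$. Let $E^u$ be the sum of the generalized eigenspaces of its linear part for the eigenvalues with positive real part. Then there are $\delta>0$ and a smooth submanifold $N\ni0$ with $T_0N=E^u$, to which the vector field is tangent, such that the trajectories through points of $N$ are $O(e^{\delta t})$ as $t\to-\infty$. If no eigenvalue has real part zero, then every trajectory tending to $0$ as $t\to-\infty$ lies in $N$ for $t$ near $-\infty$.
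\end{theorem}

Together with $\dot r=r$, equation \eqref{eq:ode} defines a smooth vector field in the variables $(r,y,v)$, where $v=\dot y$. Again we extend $F$ to negative $r$. If $p$ is a critical point of $S$ then this vector field vanishes at $(0,p,0)$. The covector $dr$ is a left eigenvector of the linear part with eigenvalue $1$. It annihilates the generalized eigenspaces of all other eigenvalues, and so
\begin{equation}\label{eq:transversal}
 dr\neq0\quad\text{on }E^u .
\end{equation}
Thus $N$ has points with $r>0$, and the trajectory through such a point gives a geodesic starting at $p$. This holds for every critical point, with no assumption on $S$.

\subsection*{Proof of Theorem \ref{thm:start}}
We have just proved the converse statement. Lemma \ref{lem:bound} gives (c), the finiteness of $T_-$, and $r\to0$. The accumulation points of $y(t)$ as $t\to-\infty$ form a nonempty connected set, which by Lemma \ref{lem:limit} consists of critical points of $S$. If these are isolated, it is a single point. If $S$ is constant, then $y(t)$ converges because $|\dot y|\leq C_0e^t$. \qed

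\subsection*{Proof of Theorem \ref{thm:surj}}
The estimate $\tau=r+O(r^n)$ follows from \eqref{eq:bound} and \eqref{eq:length}. By Theorem \ref{thm:start} and Lemma \ref{lem:limit}, along every $\gamma\in\calG$ the point $(r,\vp,\dot\vp)$ tends to $(0,p,0)$ for a critical point $p$. The eigenvalues there are $1$ and the roots of $\lambda^2+n\lambda+W_{\vp\vp}(p)$. None has real part zero, so the geodesics starting at $p$ are exactly those given by trajectories in $N\cap\{r>0\}$.

At a minimum both roots have negative real part. By \eqref{eq:transversal}, $N$ is then a smooth curve parametrized by $r$. With \eqref{eq:length} this proves (a).

At a maximum there is one negative root and one positive root $\lambda$, with eigenvector $(0,1,\lambda)$. Put $z=\vp-p$. By \eqref{eq:transversal} the surface $N$ is a graph over $(r,z)$, and the geodesics starting at $p$ are the solutions tending to $0$ of a scalar equation
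\begin{equation}\label{eq:scalar}
 \dot z=\lambda z+R(r,z),\qquad R\text{ smooth},\quad R(0,0)=R_z(0,0)=0 .
\end{equation}
They satisfy $z=O(r^\delta)$, where we may take $\delta\leq\min(1,\lambda)$. Fix one of them, $z_0$, and substitute $z=z_0+r^\lambda\kappa$. This gives
$$\dot\kappa=\Phi(r,\kappa):=r^{-\lambda}\left[R(r,z_0+r^\lambda\kappa)-R(r,z_0)\right].$$
Along a geodesic starting at $p$ the mean value theorem gives $\dot\kappa=O(e^{\delta t})\kappa$, so $\kappa$ has a finite limit $K$. For bounded $\kappa$ both $\Phi$ and $\Phi_\kappa$ are $O(r^\delta)$. In the variable $s=r^{\delta/2}$ the equation is $d\kappa/ds=2\Phi/(\delta s)$, and its right side is continuous and locally Lipschitz in $\kappa$ up to $s=0$. By the Picard--Lindel\"of theorem every $K\in\R$ occurs exactly once.

To obtain the expansion, let $\mathcal E$ be the algebra spanned by the $r^{i+j\lambda}(\log r)^l$. Suppose that $z=z^*+O(r^m)$ with $z^*\in\mathcal E$ and $m\geq\delta$, as is the case for $m=\delta$. Then $z^*=O(r^\delta)$, and Taylor's formula gives
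$$R(r,z)=R(r,z^*)+O(r^{m+\delta})\in\mathcal E+O(r^{m+\delta}).$$
Integrating $\frac d{dt}(r^{-\lambda}z)=r^{-\lambda}R(r,z)$ loses at most a factor $\log r$ in the error, so $z\in\mathcal E+O(r^{m+\delta/2})$. By induction $z$ has a complete expansion. By \eqref{eq:scalar} and \eqref{eq:length} so do $\dot z$ and $\tau$. This proves (b).

Finally, identify $\bS^1$ with $Y$. To each minimum of $S$ assign the geodesic starting there. Each of the remaining open arcs contains exactly one maximum. Map this arc increasingly onto $\R$ and assign to its points the geodesics $\vp_K$ starting at that maximum. We obtain a bijection $\bS^1\to\calG$. It is order preserving, because for small $r$ geodesics with different starting points are ordered as these points are, and geodesics with the same starting point are ordered by $K$. Surjectivity of \eqref{eq:exp} is Lemma \ref{lem:short}. \qed

\section{Injectivity of the exponential map}\label{sec:inj}

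The hypothesis of Theorem \ref{thm:homeo} enters only through the following lemma.

\begin{lemma}\label{lem:sturm}
Let $M$ be a cuspidal surface with $W_{\vp\vp}<n^2/4$ on $Y$. If $r_0$ is small, then two different solutions of \eqref{eq:ode} on $(-\infty,t_0]$ have disjoint graphs.
\end{lemma}

\begin{proof}
Suppose that they meet at $t=t_1$. Lift them to real valued functions $\vp_1,\vp_2$ so that $w=\vp_1-\vp_2$ vanishes at $t_1$. The solutions are different, so $\dot w(t_1)\neq0$, and we may assume $\dot w(t_1)<0$. Subtracting the two equations and using the mean value theorem, we get
$$\ddot w+b(t)\dot w+c(t)w=0,\qquad|b-n|\leq Cr_0,\quad c\leq\max W_{\vp\vp}+Cr_0 .$$
By \eqref{eq:bound} the constant $C$ does not depend on the solutions. Put $\mu=n/2$. If $r_0$ is small then
$$\mu^2-b\mu+c\leq\max W_{\vp\vp}-\tfrac14n^2+(1+\mu)Cr_0<0 .$$

The function $f=\dot w+\mu w$ is negative at $t_1$. Suppose that it has a zero before $t_1$, and let $t_2$ be the last one. Then $e^{\mu t}w$ is strictly decreasing on $[t_2,t_1]$, so $w(t_2)>0$. Since $\dot w(t_2)=-\mu w(t_2)$, we obtain
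$$\dot f(t_2)=-(\mu^2-b\mu+c)\,w(t_2)>0 .$$
This is impossible, because $f<0$ on $(t_2,t_1]$.

So $e^{\mu t}w$ is strictly decreasing on all of $(-\infty,t_1]$. Hence there is $\eps>0$ with $w(t)\geq\eps e^{-\mu t}$ for $t\leq t_1-1$. But \eqref{eq:bound} gives $|w(t)|\leq2C_0(t_1-t)$, a contradiction as $t\to-\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:homeo}}
The map $\calG\times(0,\tau_0)\to U\setminus Y$, $(\gamma,\tau)\mapsto\gamma(\tau)$, is injective by Lemma \ref{lem:sturm} and the monotonicity of $r$. By Lemma \ref{lem:short} it is then bijective, and
\begin{equation}\label{eq:dist}
 D(\gamma(\tau))=\tau\qquad\text{for }\gamma\in\calG,\ 0<\tau<\tau_0 .
\end{equation}
Fix $r_1\in(0,\tau_0/2)$ and identify $\bS^1$ with the circle $\{r=r_1\}\subset U$. For $q$ on this circle let $\gamma_q\in\calG$ be the geodesic with $\gamma_q(D(q))=q$. This is a bijection $\bS^1\to\calG$. It is order preserving because disjoint graphs keep their cyclic order as $r$ varies.

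Let $v(q)$ be the value of $\dot\vp$ for $\gamma_q$ at $q$. We claim that $v$ is continuous. Since $v$ is bounded, it suffices to show that $q_j\to q$ and $v(q_j)\to v_*$ imply $v_*=v(q)$. By continuous dependence on initial data, the solution of \eqref{eq:ode} through $q$ with velocity $v_*$ satisfies \eqref{eq:bound} in backward time for as long as it exists. So it exists down to $t=-\infty$ and defines an element of $\calG$ passing through $q$. This element is $\gamma_q$, and the claim follows.

Thus the unit tangent vector $X(q)$ of $\gamma_q$ at $q$ is continuous in $q$. In terms of the ordinary exponential map of $\intM$ we have
$$\expdM(q,\tau)=\exp_q\big((\tau-D(q))X(q)\big),$$
so $\expdM$ is a continuous bijection. By \eqref{eq:dist} the preimage of a compact subset of $U\setminus Y$ lies in some $\bS^1\times[\alpha,\beta]$ with $0<\alpha<\beta<\tau_0$. Hence $\expdM$ is proper, and therefore a homeomorphism. \qed

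\subsection*{Proof of Theorem \ref{thm:noninj}}
By \eqref{eq:transversal} there is $\gamma\in\calG$ starting at $p$. Along it $(r,y,\dot y)\to(0,p,0)$ by Lemma \ref{lem:limit}. Choose coordinates on $Y$ near $p$ and a vector $\mathbf e$, of unit length at $p$, such that $a:=\nabla^2W_p(\mathbf e,\mathbf e)>n^2/4$. For $\zeta$ smooth with compact support near $t=-\infty$, consider the variation $y+s\zeta\mathbf e$ of $\gamma$. The first variation of length vanishes, and by \eqref{eq:length} the second variation is
$$Q(\zeta)=\int e^{nt}\left(L_{vv}(\mathbf e,\mathbf e)\,\dot\zeta^2+2L_{yv}(\mathbf e,\mathbf e)\,\zeta\dot\zeta+L_{yy}(\mathbf e,\mathbf e)\,\zeta^2\right)dt .$$
The three derivatives of $L$ tend to $1$, $0$ and $-a$ as $t\to-\infty$. Fix $\chi\in C_c^\infty(\R)$ and let $\zeta_j(t)=e^{-nt/2}\chi(t+j)$. As $j\to\infty$,
$$Q(\zeta_j)\to\int\left((\dot\chi-\tfrac n2\chi)^2-a\chi^2\right)dt=\int\left(\dot\chi^2-(a-\tfrac14n^2)\chi^2\right)dt .$$
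The limit is negative if $\chi$ is a sufficiently wide dilate of a bump function.

So every initial segment of $\gamma$ can be shortened, that is, $D(\gamma(\tau))<\tau$ for all $\tau\in(0,\tau_0)$. By Lemma \ref{lem:short} some element of $\calG$ reaches $\gamma(\tau)$ at the earlier time $D(\gamma(\tau))$. It differs from $\gamma$, because $r$ is strictly increasing along $\gamma$ on $(0,\tau_0)$. \qed

\begin{remark}
The threshold has a geometric meaning. On a surface the Gauss curvature $\mathcal K$ of \eqref{eq:diag} satisfies
$$r^2\mathcal K=\tfrac12k(k-1)(S_{\vp\vp}-2)+O(r).$$
So $S_{\vp\vp}<a_k$ says that $\lim_{r\to0}r^2\mathcal K<\frac14$. This is Kneser's classical condition \cite{Kn} for the Jacobi equation $J''+\mathcal KJ=0$ not to oscillate, here at $\tau=0$. The value $S_{\vp\vp}=2$, which is excluded at minima in \cite{GG}, is the one at which this limit is zero.
\end{remark}

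\begin{thebibliography}{99}

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, {\em A course in metric geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem{GG} V.~Grandjean and D.~Grieser, {\em The exponential map at a cuspidal singularity}, J. Reine Angew. Math. 736 (2018), 33--67; arXiv:1205.4554.

\bibitem{GL1} D.~Grieser and J.~O.~Lye, {\em Geodesics orbiting a singularity}, arXiv:2304.02895.

\bibitem{GL2} D.~Grieser and J.~O.~Lye, {\em Winding and focussing for geodesics passing a thin cuspidal neck}, arXiv:2510.20355.

\bibitem{Kn} A.~Kneser, {\em Untersuchungen \"uber die reellen Nullstellen der Integrale linearer Differentialgleichungen}, Math. Ann. 42 (1893), 409--435.

\bibitem{Le} M.~Levi, {\em Nonchaotic behavior in the Josephson junction}, Phys. Rev. A 37 (1988), 927--931.

\bibitem{Ma} R.~Martins, {\em The effect of inversely unstable solutions on the attractor of the forced pendulum equation with friction}, J. Differential Equations 212 (2005), 351--365.

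\bibitem{MW} R.~Melrose and J.~Wunsch, {\em Propagation of singularities for the wave equation on conic manifolds}, Invent. Math. 156 (2004), 235--299.

\bibitem{QSZ} M.~Qian, W.~Shen and J.~Zhang, {\em Global behavior in the dynamical equation of J-J type}, J. Differential Equations 71 (1988), 315--333.

\bibitem{Ro} J.~W.~Robbin, {\em On the existence theorem for differential equations}, Proc. Amer. Math. Soc. 19 (1968), 1005--1006.

\bibitem{Te} G.~Teschl, {\em Ordinary differential equations and dynamical systems}, Graduate Studies in Mathematics 140, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
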